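\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity and hot spots for Neumann eigenfunctions\\ of the $p$-Laplacian on convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

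\begin{document}
\maketitle

\begin{abstract}
We study the hot spots problem for the $p$-Laplacian, $1<p<\infty$, on bounded convex planar domains, with no assumption on the boundary. We show that a Neumann eigenfunction cannot attain its maximum modulus at an interior point within an explicit distance of the boundary, unless the domain is a rectangle and the eigenfunction is one-dimensional. The explicit distance is large enough to settle the antisymmetric hot spots problem for every $p$: if the domain is symmetric about a line or a point, then each lowest antisymmetric eigenfunction attains its maximum and its minimum only on the boundary. Without symmetry, we prove that the maximum modulus of every first nontrivial eigenfunction is attained only on the boundary if $p\ge60$, if $p$ is close to $1$ or to $2$, or if the diameter is at least $20$ times the inradius.
\end{abstract}

\section{Introduction}\label{sec:introduction}

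Fix $1<p<\infty$ and a bounded convex domain $\Om\subset\R^2$. This paper concerns the nonlinear eigenvalue problem
\begin{equation}\label{eq:neumann}
\begin{cases}
-\Delta_pu=\mu|u|^{p-2}u&\text{in }\Om,\\
|\nabla u|^{p-2}\partial_\nu u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
where $\Delta_pu=\diver A(\nabla u)$, $A(\xi)=|\xi|^{p-2}\xi$, and $\nu$ is the outward unit normal. An eigenfunction is a nonzero real function $u\in W^{1,p}(\Om)$ such that
\begin{equation}\label{eq:weak}
\int_\Om A(\nabla u)\cdot\nabla\varphi\dd x=\mu\int_\Om|u|^{p-2}u\varphi\dd x,
\qquad\varphi\in W^{1,p}(\Om).
\end{equation}
The smallest positive eigenvalue is
\begin{equation}\label{eq:rayleigh}
\mu_p(\Om)=\min\left\{\frac{\int_\Om|\nabla w|^p\dd x}{\int_\Om|w|^p\dd x}:
0\ne w\in W^{1,p}(\Om),\ \int_\Om|w|^{p-2}w\dd x=0\right\},
\end{equation}
and we call the minimizers \emph{first eigenfunctions}. Suppose that $\sigma(\Om)=\Om$, where $\sigma$ is the reflection in a line or in a point. We call the minimizers of the same quotient among the functions with $w\circ\sigma=-w$ \emph{lowest $\sigma$-odd eigenfunctions}. They satisfy \eqref{eq:weak}, because both sides vanish for $\sigma$-even test functions. A first eigenfunction that is $\sigma$-odd is also a lowest $\sigma$-odd eigenfunction.

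For $p=2$, the hot spots conjecture of Rauch \cite{Rauch} predicts that first eigenfunctions have their extrema on the boundary. The antisymmetric problem was among the first to be understood, in work of Ba\~nuelos and Burdzy \cite{BB}, of Jerison and Nadirashvili \cite{JN} for two axes of symmetry, and of Pascu \cite{Pascu} for one axis. A recent preprint of OpenAI \cite{OpenAI} treats all smooth simply connected planar domains, and extensions to Lipschitz domains appear in \cite{Banuelos,DJYZ}. By a different method, Deng, Jiang and Yang \cite{DJY} proved a near-boundary rigidity theorem on convex planar domains. They deduced that the maximum modulus of a first eigenfunction is attained only on the boundary, and that both extrema are when the domain is centrally symmetric.

Much less is known for $p\ne2$. For first eigenfunctions of the limiting problem $p=\infty$ on smooth convex domains, Esposito, Kawohl, Nitsch and Trombetti \cite{EKNT} proved the hot spots property; see also the survey \cite{KH}. For finite $p$, Brasco, Nitsch and Trombetti \cite{BNT} ruled out closed nodal lines on convex domains. We know of no earlier hot spots theorem for a general class of convex domains at any finite exponent $p\ne2$. The proofs for $p=2$ rely on reflected Brownian motion, on the equation satisfied by the derivatives of an eigenfunction, or on linear combinations of solutions, and they do not carry over to \eqref{eq:neumann}.

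We show that the central idea of \cite{DJY} does carry over: a sharp gradient estimate spreads a maximum near the boundary along a segment, and the segment determines the domain. To state the result, put
\begin{equation}\label{eq:constants}
L=L_p=\frac{\pi}{p\sin(\pi/p)},\qquad
\delta=\delta_p=\left(\frac{2\pi(p-2)}{p^2(p-1)\sin(2\pi/p)}\right)^{1/2},\qquad\delta_2=1.
\end{equation}
Let $C$ be the $p$-cosine, that is, the even $4L$-periodic function determined on $[0,2L]$ by
\[
t=\int_{C(t)}^1(1-|c|^p)^{-1/p}\dd c .
\]
The \emph{frequency} of an eigenvalue $\mu>0$ is $k=(\mu/(p-1))^{1/p}$. For $p=2$ we have $L=\pi/2$, $C=\cos$ and $k=\sqrt\mu$.

\begin{theorem}\label{thm:rigidity}
Let $1<p<\infty$, and let $u$ be an eigenfunction of frequency $k>0$ on a bounded convex domain $\Om\subset\R^2$. Put $M=\max_{\cl\Om}|u|$. Assume that some $z\in\Om$ satisfies $|u(z)|=M$ and
\begin{equation}\label{eq:threshold}
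k\dist(z,\partial\Om)\le\delta_p .
\end{equation}
Then $\Om$ is a rectangle, and
\[
u(x)=\pm M\,C\bigl(k(x-z)\cdot\tau\bigr)
\]
for a unit vector $\tau$ parallel to a side. The distances from $z$ to the two sides orthogonal to $\tau$ are positive integer multiples of $2L/k$.
\end{theorem}

In particular, if $\Om$ is not a rectangle and its inradius $r_\Om$ satisfies $kr_\Om\le\delta_p$, then every eigenfunction of frequency $k$ has its maximum modulus only on the boundary.

Our main application solves the antisymmetric hot spots problem on convex planar domains for all exponents.

\begin{theorem}\label{thm:odd}
Let $1<p<\infty$. Let $\Om\subset\R^2$ be a bounded convex domain that is invariant under the reflection $\sigma$ in a line or in a point. Then every lowest $\sigma$-odd eigenfunction $u$ satisfies
\begin{equation}\label{eq:hot-spots}
\min_{\partial\Om}u<u(x)<\max_{\partial\Om}u\qquad\text{for all }x\in\Om .
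\end{equation}
\end{theorem}

This extends to every $p$ the conclusions on the location of extrema in \cite{JN,Pascu} and in \cite[Corollary 1]{DJY}.

For domains without symmetry we control the maximum modulus. We write $D_\Om$ for the diameter of $\Om$.

\begin{theorem}\label{thm:general}
Let $u$ be a first eigenfunction of a bounded convex domain $\Om\subset\R^2$. The inequality
\begin{equation}\label{eq:modulus}
|u(x)|<\max_{\partial\Om}|u|\qquad\text{for all }x\in\Om
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $p\ge60$;
\item[(ii)] $D_\Om/r_\Om\ge2+\pi\sqrt{p/2}$;
\item[(iii)] $1<p<1+\eta$ or $|p-2|<\eta$, where $\eta>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Since $2+\pi\sqrt{30}<20$, the first two cases give a condition that is independent of the exponent.

\begin{corollary}\label{cor:long}
If $D_\Om\ge20\,r_\Om$, then \eqref{eq:modulus} holds for every $1<p<\infty$ and every first eigenfunction.
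\end{corollary}

Theorem \ref{thm:general} falls short of the full conjecture for the $p$-Laplacian. It leaves a compact range of exponents undecided for domains with $D_\Om<20\,r_\Om$, and it says nothing about the extremum of smaller absolute value. See Remark \ref{rem:open}.

The proof of Theorem \ref{thm:rigidity} has the three-step structure of \cite{DJY}, but each step needs a different argument. Take $k=M=u(z)=1$ and put $d=\dist(z,\partial\Om)$.

First, we show that the phase $C^{-1}(u)$ is $1$-Lipschitz. This estimate of Modica type \cite{Modica,CGS} is known under smoothness assumptions; see Valtorta \cite{Valtorta}. Eigenfunctions of a nonlinear problem cannot be approximated by expanding in an eigenbasis. We therefore work directly on the nonsmooth domain, with the two-point method of \cite{AX,LW}.

Second, we spread the maximum to a segment. In \cite{DJY} this is done by a weighted integral estimate for $(\cos x_2-u)^+$, which uses linearity. The new device here is a family of subsolutions made from two radial solutions on annuli, joined by a plateau. Their centers lie on the supporting line at a boundary point nearest to $z$. The gradient estimate is used twice. It bounds $u$ from below on the segments from $z$ to the centers. It also forbids contact on the inner circles, where the subsolutions are steeper than $u$ can be. As the radii tend to infinity, the height of the plateau tends to $1$. This sweeping can be carried out whenever $d\le\delta_p$.

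Third, a boundary point argument at the degenerate ridge replaces analytic continuation. It shows that $u=C(x_2)$, and the Neumann condition then forces a rectangle.

To obtain Theorem \ref{thm:odd} we compare two constants. Let $j=j_p$ be the radius of the disk whose first Dirichlet eigenvalue for $-\Delta_p$ equals $p-1$. An interior extremum of a lowest odd eigenfunction must satisfy $d\le j_p-L_p$. The computation that produces $\delta_p$ also gives
\[
j_p-L_p<\delta_p\qquad\text{for every }1<p<\infty,
\]
so that Theorem \ref{thm:rigidity} always applies.

Section \ref{sec:estimates} constructs the radial profiles and proves the gradient estimate. Section \ref{sec:sweeping} carries out the sweeping. Section \ref{sec:rigidity} proves rigidity and the hot spots theorems.

\section{Radial profiles and gradient estimates}\label{sec:estimates}

We use the following standard regularity facts. An eigenfunction on a bounded Lipschitz domain is bounded and continuous up to the boundary \cite{LU}. It is locally $C^{1,\alpha}$ in the interior \cite{DiB,Tolksdorf}. By Schauder theory, it is $C^2$ near each interior point at which its gradient does not vanish.

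After a dilation we may assume that the frequency is $1$, so that
\begin{equation}\label{eq:normalized}
\mu=p-1 .
\end{equation}

\subsection{The $p$-cosine and the radial solutions}

The function $C$ decreases from $1$ to $-1$ on $[0,2L]$, vanishes at $L$, and satisfies $C(t+2L)=-C(t)$. Its derivative vanishes exactly on $2L\Z$. We write $C^{-1}$ for the inverse of $C|_{[0,2L]}$. On $[0,2L]$ put $S=(1-|C|^p)^{1/p}$. Then
\begin{equation}\label{eq:trig}
C'=-S,\qquad(S^{p-1})'=(p-1)|C|^{p-2}C .
\end{equation}
In particular, $C$ is concave on $[0,L]$ and is $C^2$ on $(0,2L)$. Define
\[
h(\theta)=\frac{C(\theta)S(\theta)^{p-1}}{p-1}=C(\theta)\int_0^\theta C^{p-1}\dd t,
\qquad0\le\theta\le L .
\]
The second expression shows that
\begin{equation}\label{eq:h}
0<h(\theta)<\theta\qquad(0<\theta<L).
\end{equation}
The substitution $c=C(\theta)$ and the reflection formula for the Gamma function give
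\begin{equation}\label{eq:delta}
2\int_0^Lh\dd\theta=\frac2{p-1}\int_0^1c\,(1-c^p)^{\frac{p-2}p}\dd c
=\frac{2\,\Gamma(2/p)\,\Gamma(2-2/p)}{p(p-1)}=\delta^2 .
\end{equation}
The next two lemmas use the Pr\"ufer transformation for half-linear equations, which goes back to Elbert \cite{Elbert}.

\begin{lemma}\label{lem:annulus}
For each $\rho>0$ there are $b=b(\rho)\in(\rho,\rho+L)$ and a nondecreasing function $V=V_\rho\in C^1([\rho,\infty))$, constant on $[b,\infty)$, such that
\begin{equation}\label{eq:radial}
\bigl(r(V')^{p-1}\bigr)'=-(p-1)\,rV^{p-1}\quad\text{on }(\rho,b),\qquad V(\rho)=0,\quad V'(\rho)=1 .
\end{equation}
The maps $\rho\mapsto b(\rho)$ and $(\rho,r)\mapsto V_\rho(r)$ are continuous. Moreover:
\begin{enumerate}
\item[(a)] $0<V(r)<1$ and $C^{-1}(V(r))\ge L-(r-\rho)$ for $r>\rho$, and $V_\rho(b(\rho))\to1$ as $\rho\to\infty$;
\item[(b)] $(\rho+L)^2-b^2\ge\delta^2+\dfrac{c_p}{\rho+2L}$, where $c_p>0$ depends only on $p$;
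\item[(c)] $b\ge\rho+L-\dfrac{\delta^2}{2\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve
\begin{equation}\label{eq:prufer}
\frac{\mathrm dr}{\mathrm d\theta}=-\frac r{r+h(\theta)},\qquad r(L)=\rho,
\end{equation}
backwards on $[0,L]$, and put $b=r(0)$. The solution is strictly decreasing and depends continuously on $\rho$. Also $\rho<b<\rho+L$. Its inverse $\theta:[\rho,b]\to[0,L]$ satisfies $\theta'=-1-h(\theta)/r$. Define $R$ and $V$ on $[\rho,b]$ by
\[
\frac{R'}R=-\frac{S(\theta)^p}{(p-1)r},\qquad R(\rho)=1,\qquad V=R\,C(\theta).
\]
By \eqref{eq:trig}, $V'=R\,S(\theta)$ and
\[
\bigl((V')^{p-1}\bigr)'
=R^{p-1}\left(-\frac{S^{2p-1}}r-(p-1)C^{p-1}-\frac{C^pS^{p-1}}r\right)
=-\frac{(V')^{p-1}}r-(p-1)V^{p-1}.
\]
This is \eqref{eq:radial}. Since $V'(b)=0$, the extension of $V$ by a constant is $C^1$.

On $(\rho,b]$ we have $V^p+(V')^p=R^p<1$. Hence $C^{-1}(V)$ is $1$-Lipschitz on $[\rho,\infty)$, and it equals $L$ at $\rho$. Furthermore, $V(b)=R(b)\ge\exp(-L/((p-1)\rho))$. This proves (a).

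Equation \eqref{eq:prufer} gives $\frac{\mathrm d}{\mathrm d\theta}(r+\theta)=\frac h{r+h}\le\frac h\rho$. Integrating over $[0,L]$ and using \eqref{eq:delta}, we obtain (c). Similarly,
\[
\frac{\mathrm d}{\mathrm d\theta}(r+\theta)^2=2h+\frac{2h(\theta-h)}{r+h}\ge2h+\frac{2h(\theta-h)}{\rho+2L}.
\]
Integration gives (b) with $c_p=2\int_0^Lh(\theta-h)\dd\theta$, which is positive by \eqref{eq:h}.
\end{proof}

Let $W(|x|)$ be a positive first Dirichlet eigenfunction of the disk of radius $j$. Then $W\in C^1([0,j])$, $W(j)=0$, $W'<0$ on $(0,j]$, and
\[
r|W'(r)|^{p-1}=(p-1)\int_0^rsW(s)^{p-1}\dd s .
\]

\begin{lemma}\label{lem:disk}
For every $1<p<\infty$ we have $j<L+\delta<2L$.
\end{lemma}

\begin{proof}
For $0<r<j$ define $\theta(r)\in(0,L)$ by
\[
Y(r):=\left(\frac{|W'(r)|}{W(r)}\right)^{p-1}=\left(\frac{S(\theta)}{C(\theta)}\right)^{p-1}.
\]
Then $\theta\to0$ as $r\to0$, and $\theta\to L$ as $r\to j$. The right-hand side has derivative $(p-1)C^{-p}$ with respect to $\theta$. The equation for $W$ gives $Y'=(p-1)C(\theta)^{-p}-Y/r$. Hence $\theta'=1-h(\theta)/r$. By \eqref{eq:h},
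\[
\bigl((r-\theta)^2\bigr)'=\frac{2h\,(r-\theta)}r<\frac{2h\,(r-h)}r=2h(\theta)\theta' .
\]
Integration over $(0,j)$ yields $(j-L)^2<\delta^2$. Finally, $\delta<L$ by \eqref{eq:h} and \eqref{eq:delta}.
\end{proof}

\subsection{The gradient estimate on a general convex domain}

We first express the Neumann condition in a form that requires no regularity of $\partial\Om$.

\begin{lemma}\label{lem:boundary}
Let $u$ be an eigenfunction on $\Om$, let $\xi\in\partial\Om$, and let $f$ be $C^2$ near $\xi$. Assume that $\nabla f\cdot\nu\le-c<0$ almost everywhere on $\partial\Om$ near $\xi$. Then $u-f$ does not have a local minimum at $\xi$ relative to $\cl\Om$.
\end{lemma}

\begin{proof}
Suppose that it does. Adding a constant to $f$, we may assume $u(\xi)=f(\xi)$. Choose a unit vector $n$ such that $\ell(x)=(\xi-x)\cdot n\ge0$ on $\cl\Om$, and put
\[
\tilde f=f-\tfrac c2\,\ell+\beta\ell^2-|x-\xi|^2 .
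\]
Since $|\nabla f(\xi)|\ge c$, the vector $\nabla\tilde f(\xi)$ is nonzero. It does not depend on $\beta$. Hence $\Delta_p\tilde f(\xi)\to+\infty$ as $\beta\to\infty$.

Fix $\beta$ large, and then a small ball $B$ about $\xi$, so that
\[
-\Delta_p\tilde f<\mu|u|^{p-2}u\ \text{ in }B\cap\Om,\qquad
\nabla\tilde f\cdot\nu<0\ \text{ a.e. on }B\cap\partial\Om,
\]
and $u-\tilde f\ge|x-\xi|^2$ on $B\cap\cl\Om$. For small $\eps>0$, the function $\varphi=(\tilde f-u+\eps)^+$ has compact support in $B\cap\cl\Om$ and is not identically zero. Extend it by zero. Green's formula for $\tilde f$ and equation \eqref{eq:weak} give
\[
\int_{\{\varphi>0\}}\bigl(A(\nabla\tilde f)-A(\nabla u)\bigr)\cdot(\nabla\tilde f-\nabla u)\dd x<0 .
\]
This contradicts the monotonicity of $A$.
\end{proof}

\begin{proposition}\label{prop:gradient}
Let $u$ be an eigenfunction satisfying \eqref{eq:normalized} and $\max_{\cl\Om}|u|=1$. Then
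\begin{equation}\label{eq:phase}
|C^{-1}(u(x))-C^{-1}(u(y))|\le|x-y|\qquad(x,y\in\cl\Om).
\end{equation}
In particular, $u$ is $1$-Lipschitz. If $u(z)=1$, then
\begin{equation}\label{eq:barrier}
u(x)\ge C(|x-z|)\qquad(x\in\cl\Om,\ |x-z|\le2L).
\end{equation}
\end{proposition}

\begin{proof}
Fix $K>1$ and $\kappa>1$, and put $t=C^{-1}(u/K)$. The range of $t$ is a compact subset of $(0,2L)$. Near each interior point where $\nabla t\ne0$, the function $t$ is $C^2$, and \eqref{eq:trig} gives
\begin{equation}\label{eq:phase-equation}
\Delta_pt=g(t)\bigl(1-|\nabla t|^p\bigr),\qquad g=(p-1)\frac{|C|^{p-2}C}{S^{p-1}} .
\end{equation}
The function $g$ is continuous and strictly decreasing on $(0,2L)$.

It suffices to prove that $t(x)-t(y)\le\kappa|x-y|$ on $\cl\Om\times\cl\Om$, since we may then let $\kappa,K\to1$. Suppose that this inequality fails. Fix $o\in\Om$. For small $\eps>0$, let $(x,y)$ be a maximum point of
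\[
t(x)-t(y)-\kappa|x-y|-\eps|x-o|^2-\eps|y-o|^2
\]
on $\cl\Om\times\cl\Om$. Then $t(x)-t(y)$ is bounded below by a positive constant independent of $\eps$. By uniform continuity, so are $|x-y|$ and $g(t(y))-g(t(x))$.

We claim that $x,y\in\Om$. At $x$, the function $t$ is touched from above by
\[
\psi(w)=\kappa|w-y|+\eps|w-o|^2+\text{const}.
\]
By convexity, $(w-y)\cdot\nu(w)\ge0$ and $(w-o)\cdot\nu(w)\ge\dist(o,\partial\Om)$ for almost every $w\in\partial\Om$. Thus $f=K\,C(\psi)$ touches $u$ from below at $x$, and it satisfies the hypothesis of Lemma \ref{lem:boundary} if $x\in\partial\Om$. Hence $x\in\Om$. The same argument applied to $-u$, whose phase is $2L-t$, gives $y\in\Om$.

With $e=(x-y)/|x-y|$, both $\nabla t(x)$ and $\nabla t(y)$ equal $\kappa e+O(\eps)$. So $t$ is $C^2$ near both points. The second-order condition at the maximum gives, for all $X,Y\in\R^2$,
\[
D^2t(x)(X,X)-D^2t(y)(Y,Y)\le\frac{\kappa|X-Y|^2}{|x-y|}+2\eps(|X|^2+|Y|^2).
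\]
Let $N(\xi)$ be the positive square root of the matrix $DA(\xi)$. It is smooth for $\xi\ne0$, and $\Delta_pt=\tr\bigl(N(\nabla t)\,D^2t\,N(\nabla t)\bigr)$. Take for $X$ and $Y$ corresponding columns of $N(\nabla t(x))$ and $N(\nabla t(y))$, and sum over the two columns. We obtain $\Delta_pt(x)-\Delta_pt(y)\le O(\eps)$. By \eqref{eq:phase-equation}, this reads
\[
(\kappa^p-1)\bigl(g(t(y))-g(t(x))\bigr)\le O(\eps),
\]
which is false for small $\eps$.
\end{proof}

\section{Sweeping the maximum from a point to a segment}\label{sec:sweeping}

\subsection{Geometry and notation}

In this section $u$ is an eigenfunction with
\begin{equation}\label{eq:setting}
\mu=p-1,\qquad u(z)=\max_{\cl\Om}|u|=1,\qquad z\in\Om,\qquad d=\dist(z,\partial\Om)\le\delta .
\end{equation}
Place a boundary point nearest to $z$ at the origin, and rotate so that $z=(d,0)$. A supporting line of $\Om$ at the origin is tangent to the disk $B(z,d)$. Therefore
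\begin{equation}\label{eq:configuration}
\Om\subset\{x_1>0\},\qquad I:=[0,d]\times\{0\}\subset\cl\Om .
\end{equation}

For $\rho>0$, let $b=b(\rho)$ and $q_\pm=(0,\pm b)$. Let $T_\rho$ be the closed triangle with vertices $q_+,q_-,z$. Put
\[
r_\rho(x)=\min\{|x-q_+|,|x-q_-|\},\qquad
G_\rho=\{x\in\cl\Om\cap T_\rho:r_\rho(x)\ge\rho\}.
\]
Since $r_\rho\ge b>\rho$ on the $x_1$-axis, we have $I\subset G_\rho$. Define
\begin{gather*}
\Gamma_\rho=G_\rho\cap\bigl([z,q_+]\cup[z,q_-]\bigr),\qquad
\Lambda_\rho=G_\rho\cap\{r_\rho=\rho\},\\
U_\rho=\{x\in\R^2:x_1<d(1-|x_2|/b),\ r_\rho(x)>\rho\}.
\end{gather*}
The set $U_\rho$ is open, and \eqref{eq:configuration} gives
\begin{equation}\label{eq:partition}
U_\rho\cap\cl\Om=G_\rho\setminus(\Gamma_\rho\cup\Lambda_\rho).
\end{equation}

\begin{lemma}\label{lem:geometry}
The following statements hold.
\begin{enumerate}
\item[(a)] Let $x\in G_\rho$ with $\pm x_2>0$. Then the ray from $q_\pm$ through $x$ meets $I$ at a point $x'$ beyond $x$, and $[x,x']\subset G_\rho$. If $x\in\partial\Om$ and $\nu(x)$ exists, then $(x-q_\pm)\cdot\nu(x)\le0$.
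\item[(b)] The set $U_\rho\cap\cl\Om$ is dense in $G_\rho$.
\item[(c)] We have $u>V_\rho\circ r_\rho$ on $\Gamma_\rho$.
\item[(d)] If $\rho$ is small enough, then $u>0$ on $G_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the point $x$ lies in the triangle with vertex $q_\pm$ and opposite side $I$, so $x'$ exists. The segment $[x,x']$ lies in the convex set $\cl\Om\cap T_\rho$, and $r_\rho=|\cdot-q_\pm|$ increases along it. The vector $x'-x$ is a positive multiple of $x-q_\pm$. Since $(x'-x)\cdot\nu(x)\le0$ by convexity, (a) follows.

By (a), the points with $r_\rho>\rho$ are dense in $G_\rho$. Moving such a point slightly towards $(d/2,0)$ places it in $U_\rho\cap\cl\Om$. This proves (b).

Lemma \ref{lem:annulus}(b) and the assumption $d\le\delta$ give
\begin{equation}\label{eq:reach}
|z-q_\pm|^2=b^2+d^2\le(\rho+L)^2-\frac{c_p}{\rho+2L}.
\end{equation}
Let $x\in\Gamma_\rho$ and $r=r_\rho(x)$. By \eqref{eq:reach} and Lemma \ref{lem:annulus}(a),
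\[
|x-z|=|z-q_\pm|-r<L-(r-\rho)\le C^{-1}(V_\rho(r)).
\]
Now (c) follows from \eqref{eq:barrier}. For small $\rho$, the right-hand side of \eqref{eq:reach} is less than $L^2$. Then $T_\rho\subset B(z,L)$, and \eqref{eq:barrier} gives (d).
\end{proof}

\subsection{The sweeping argument}

Let $U\subset\R^2$ be open. We call a positive, locally Lipschitz function $v$ on $U\cap\cl\Om$ a \emph{strict subsolution} if there is $\gamma<1$ such that
\begin{equation}\label{eq:subsolution}
\int_\Om A(\nabla v)\cdot\nabla\varphi\dd x\le\gamma(p-1)\int_\Om v^{p-1}\varphi\dd x
\end{equation}
for every nonnegative Lipschitz function $\varphi$ on $\cl\Om$ with compact support in $U\cap\cl\Om$. Positive multiples of strict subsolutions are strict subsolutions. The following contact principle holds for any eigenfunction satisfying \eqref{eq:normalized}.

\begin{lemma}\label{lem:contact}
Let $v$ be a strict subsolution with $u\ge v$ on $U\cap\cl\Om$. If the set $\{x\in U\cap\cl\Om:u(x)=v(x)\}$ is compact, then it is empty.
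\end{lemma}

\begin{proof}
Suppose that the set is nonempty. Let $P\subset U\cap\cl\Om$ be a compact neighborhood of it relative to $\cl\Om$. For small $\eps>0$, the function $(v-u+\eps)^+$ vanishes near the relative boundary of $P$. Let $\varphi$ equal this function on $P$ and zero elsewhere. Then $\varphi$ is an admissible test function, and it is not identically zero. Hence
\[
0\le\int_\Om\bigl(A(\nabla v)-A(\nabla u)\bigr)\cdot\nabla\varphi\dd x
\le(p-1)\int_\Om(\gamma v^{p-1}-u^{p-1})\varphi\dd x<0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:subsolution}
For all $\rho,\eps>0$, the function $v_\rho=V_\rho\circ r_\rho+\eps$ is a strict subsolution on $U_\rho\cap\cl\Om$.
\end{lemma}

\begin{proof}
The open disks $B(q_\pm,b)$ are disjoint and lie in the half-planes $\{\pm x_2>0\}$. In $U_\rho\cap B(q_\pm,b)$ we have
\[
A(\nabla v_\rho)=V_\rho'(r_\rho)^{p-1}\,\frac{x-q_\pm}{r_\rho},
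\]
and this field vanishes in the rest of $U_\rho$. By \eqref{eq:radial}, the function $(V_\rho')^{p-1}$ is Lipschitz. So the field is locally Lipschitz in $U_\rho$. Since $V_\rho<1$, it satisfies
\[
-\diver A(\nabla v_\rho)\le(p-1)V_\rho(r_\rho)^{p-1}\le(1+\eps)^{1-p}(p-1)v_\rho^{p-1}
\]
almost everywhere. By Lemma \ref{lem:geometry}(a), $A(\nabla v_\rho)\cdot\nu\le0$ almost everywhere on $U_\rho\cap\partial\Om$. Green's formula now gives \eqref{eq:subsolution} with $\gamma=(1+\eps)^{1-p}$.
\end{proof}

The next proposition is the core of the paper. Its proof is a continuity argument of the type known as Serrin's sweeping principle; see \cite{Sattinger}. The usual boundary inequality is not available on $\Lambda_\rho$, and the gradient estimate takes its place.

\begin{proposition}\label{prop:segment}
Under the assumptions \eqref{eq:setting} and \eqref{eq:configuration}, we have $u=1$ on $I$.
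\end{proposition}

\begin{proof}
Choose $\rho_0>0$ as in Lemma \ref{lem:geometry}(d), and let $\rho_1>\rho_0$ be arbitrary. The set of pairs $(\rho,x)$ with $\rho_0\le\rho\le\rho_1$ and $x\in G_\rho$ is compact. The same is true with $\Gamma_\rho$ in place of $G_\rho$. By Lemma \ref{lem:geometry}(c) and (d), we can fix $\eps\in(0,1)$ such that the functions $v_\rho$ of Lemma \ref{lem:subsolution} satisfy
\begin{equation}\label{eq:epsilon}
u>v_\rho\ \text{ on }\Gamma_\rho\quad(\rho_0\le\rho\le\rho_1),\qquad u>\eps\ \text{ on }G_{\rho_0}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
u>v_\rho\ \text{ on }G_\rho\qquad(\rho_0\le\rho\le\rho_1).
\end{equation}

We start with $\rho=\rho_0$. Let $\alpha>0$ be the minimum of $u/v_{\rho_0}$ over $G_{\rho_0}$, and suppose that $\alpha\le1$. The set where $u=\alpha v_{\rho_0}$ is compact and nonempty. By \eqref{eq:epsilon}, it does not meet $\Gamma_{\rho_0}$. It does not meet $\Lambda_{\rho_0}$ either, because $v_{\rho_0}=\eps$ there. In view of \eqref{eq:partition}, this contradicts Lemma \ref{lem:contact}. Hence \eqref{eq:claim} holds at $\rho_0$.

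Suppose that \eqref{eq:claim} fails for some parameter. By compactness there is a smallest such $\rho$, and $\rho>\rho_0$. Each point of $U_\rho\cap\cl\Om$ belongs to $G_{\rho'}$ for all $\rho'<\rho$ close to $\rho$. Letting $\rho'\to\rho$ gives $u\ge v_\rho$ on $U_\rho\cap\cl\Om$. By Lemma \ref{lem:geometry}(b), the same inequality holds on $G_\rho$. The contact set
\[
Z=\{x\in G_\rho:u(x)=v_\rho(x)\}
\]
is therefore compact and nonempty. By \eqref{eq:epsilon}, it does not meet $\Gamma_\rho$.

Suppose that $\xi\in Z\cap\Lambda_\rho$. Then $u(\xi)=\eps$ and $\xi_2\ne0$. Let $e=(\xi-q_\pm)/\rho$, where the sign is that of $\xi_2$. By Lemma \ref{lem:geometry}(a), $\xi+se\in G_\rho$ for small $s>0$. Since $V_\rho'(\rho)=1$,
\[
u(\xi+se)\ge\eps+V_\rho(\rho+s)=\eps+s+o(s).
\]
On the other hand, \eqref{eq:phase} gives
\[
u(\xi+se)\le C\bigl(C^{-1}(\eps)-s\bigr)=\eps+(1-\eps^p)^{1/p}s+o(s).
\]
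These inequalities are incompatible. Thus $Z\subset U_\rho\cap\cl\Om$, which again contradicts Lemma \ref{lem:contact}. This proves \eqref{eq:claim}.

On $I$ we have $r_{\rho_1}\ge b(\rho_1)$, so \eqref{eq:claim} gives $u>V_{\rho_1}(b(\rho_1))$ there. Let $\rho_1\to\infty$ and apply Lemma \ref{lem:annulus}(a).
\end{proof}

\section{Rigidity and the hot spots theorems}\label{sec:rigidity}

\subsection{From a segment of maxima to a rectangle}

Throughout this subsection, $u$ is an eigenfunction with $\mu=p-1$ and $\max_{\cl\Om}|u|=1$.

\begin{lemma}\label{lem:ridge}
Suppose that $u=1$ on an open segment $\Sigma\subset\Om\cap\{x_2=0\}$. Then $u(x)=C(x_2)$ in $\Om\cap\{|x_2|<2L\}$.
\end{lemma}

\begin{proof}
By reflection and continuity, it suffices to treat the set $\Om'=\Om\cap\{0<x_2<2L\}$. After a horizontal translation we may choose $a>0$ with $[-2a,2a]\times\{0\}\subset\Sigma$. Choose $\ell>0$ so small that $[-2a,2a]\times[0,2\ell]\subset\Om$ and
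\begin{equation}\label{eq:ell}
\ell<\frac{a^2}4,\qquad2\ell<L,\qquad S^{p-1}\le\frac{p-1}2\,C^{p-1}\ \text{ on }[0,2\ell].
\end{equation}
Applying \eqref{eq:barrier} at each point of $\Sigma$, we obtain
\begin{equation}\label{eq:above}
u(x)\ge C(x_2)\qquad\text{on }[-2a,2a]\times[0,2\ell].
\end{equation}

We first show that equality holds in \eqref{eq:above} at some point of the top side of $Q=[-a,a]\times[0,\ell]$. Suppose not. For small $\eps>0$, put $q=(0,-1/\eps)$ and
\[
T(x)=(1-\eps)\bigl(|x-q|-\eps^{-1}-\eps^2\bigr),\qquad v=C(T^+).
\]
Uniformly on $Q$ we have
\[
T=x_2+\eps\left(\tfrac12x_1^2-x_2\right)+O(\eps^2).
\]
Hence, for small $\eps$, we have $T<2\ell$ on $Q$ and $T>x_2$ on the vertical sides of $Q$. So $v\le u$ on the vertical sides, by \eqref{eq:above}. On the top side, $v\to C(\ell)$ uniformly as $\eps\to0$, so $v<u$ there for small $\eps$. On the bottom side, $v\le1=u$.

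The field $A(\nabla v)$ is Lipschitz on $Q$ and vanishes where $T\le0$. Where $T>0$, we use \eqref{eq:trig}, \eqref{eq:ell} and $|x-q|\ge1/\eps$ to obtain
\[
-\Delta_pv=\frac{(1-\eps)^{p-1}S(T)^{p-1}}{|x-q|}+(p-1)(1-\eps)^pC(T)^{p-1}
\le\left(1-\frac\eps2\right)(p-1)v^{p-1}.
\]
Thus $v$ is a strict subsolution in the interior of $Q$. The number $\alpha=\min_Q(u/v)$ is positive. If $\alpha<1$, then $u$ touches $\alpha v$ only in the interior of $Q$, contrary to Lemma \ref{lem:contact}. Hence $u\ge v$ on $Q$. Since $T(0)<0$, it follows that $u=1$ on a nonempty open set. This contradicts the equation.

We have found a point $\xi=(\xi_1,\ell)$ with $|\xi_1|\le a$ and $u(\xi)=C(\ell)$. Put $t=C^{-1}(u)$ and $w=t-x_2$. Consider any point of $\Om'$ at which $u=C(x_2)$ and $\nabla u=\nabla C(x_2)$. Near such a point, $t$ is $C^2$ and $\nabla t$ is close to $(0,1)$. Equation \eqref{eq:phase-equation} then gives
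\begin{equation}\label{eq:linear}
\bigl|\tr\bigl(DA(\nabla t)\,D^2w\bigr)\bigr|=|g(t)|\,\bigl|1-|\nabla t|^p\bigr|\le c\,|\nabla w|
\end{equation}
for some constant $c$. The coefficient matrix $DA(\nabla t)$ is $C^1$ and positive definite there.

By \eqref{eq:above}, $\xi$ is such a point, and $w\le0$ near $\xi$. The strong maximum principle gives $w=0$ near $\xi$. Let $E$ be the interior of $\{x\in\Om':u(x)=C(x_2)\}$, so that $E\ne\emptyset$. Since $u\in C^1(\Om)$, inequality \eqref{eq:linear} holds near each point of $\cl E\cap\Om'$. The unique continuation theorem for uniformly elliptic operators with Lipschitz leading coefficients and bounded lower-order terms \cite{AKS} shows that every such point belongs to $E$. As $\Om'$ is connected, $E=\Om'$.
\end{proof}

\begin{lemma}\label{lem:rectangle}
Under the hypothesis of Lemma \ref{lem:ridge}, $u(x)=C(x_2)$ throughout $\Om$, and
\[
\Om=J\times(-2mL,2nL)
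\]
for an open interval $J$ and positive integers $m,n$.
\end{lemma}

\begin{proof}
If a line $\{x_2=\pm2L\}$ meets $\Om$, then $u=-1$ on the intersection. We can apply Lemma \ref{lem:ridge} to $-u$ on this segment and use $C(t\pm2L)=-C(t)$. Finitely many such steps give $u=C(x_2)$ in $\Om$.

The field $A(\nabla u)=(0,|C'|^{p-2}C'(x_2))$ is of class $C^1$ on $\R^2$. Green's formula and \eqref{eq:weak} therefore imply that $C'(x_2)\nu_2=0$ almost everywhere on $\partial\Om$. Write
\[
\Om=\{x_1\in J,\ f_-(x_1)<x_2<f_+(x_1)\},
\]
where $f_-$ is convex and $f_+$ is concave. On both graphs we have $\nu_2\ne0$ almost everywhere. Thus $f_\pm\in2L\Z$ almost everywhere on $J$, and by continuity both functions are constant. Finally, $f_-<0<f_+$ because $\Sigma\subset\Om$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Dilate $\Om$ by the factor $k$ and divide $u$ by $u(z)$. Then \eqref{eq:setting} holds. In the coordinates \eqref{eq:configuration}, Proposition \ref{prop:segment} gives $u=1$ on the open segment $(0,d)\times\{0\}\subset\Om$. Lemma \ref{lem:rectangle} identifies $u$ and $\Om$. Undoing the normalization gives the statement.
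\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Normalize the frequency of $u$ to be $1$ and its maximum modulus to be $1$. Let $F$ be the fixed line or fixed point of $\sigma$, and put
\[
H=\max_{x\in\cl\Om}\dist(x,F).
\]

We first bound $H$, using the test function of Kr\"oger \cite{Kroger} and \cite{BNT}. Choose $y\in\cl\Om$ with $\dist(y,F)=H$. Put $w(x)=W(j|x-y|/H)$ in $B(y,H)$ and $w=0$ elsewhere. Since $W'\le0$ and $(x-y)\cdot\nu\ge0$ on $\partial\Om$, integration by parts gives
\[
\int_\Om|\nabla w|^p\dd x\le(p-1)\left(\frac jH\right)^p\int_\Om w^p\dd x .
\]
The open disks $B(y,H)$ and $B(\sigma y,H)$ are disjoint. So the $\sigma$-odd function $w-w\circ\sigma$ satisfies the same inequality, with its absolute value on the right. The minimum of the quotient over $\sigma$-odd functions is $p-1$. Hence
\begin{equation}\label{eq:height}
H\le j .
\end{equation}

By oddness, $\max_{\cl\Om}u=-\min_{\cl\Om}u=1$. Suppose that one of these values is attained at $z\in\Om$. Changing the sign of $u$, we may assume $u(z)=1$. Put $d=\dist(z,\partial\Om)$. The point of $F$ nearest to $z$ is $(z+\sigma z)/2$. It lies in $\Om$, and $u$ vanishes there. By \eqref{eq:barrier}, $\dist(z,F)\ge L$. Since $\cl{B(z,d)}\subset\cl\Om$, we obtain $H\ge L+d$. Now \eqref{eq:height} and Lemma \ref{lem:disk} give
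\[
d\le j-L<\delta .
\]

Theorem \ref{thm:rigidity} applies. In suitable coordinates, $u=C(x_2)$ and $\Om=J\times(-2mL,2nL)$ with $m,n\ge1$. The set $F\cap\Om$ is a point or a segment on which $u$ vanishes. Hence $F$ lies in a line $\{x_2=s\}$ with $|s|\ge L$. One of the horizontal sides of $\Om$ is at distance at least $3L$ from this line. Thus $H\ge3L$, which contradicts \eqref{eq:height} because $j<2L$. This proves \eqref{eq:hot-spots}.
\end{proof}

The proof of Theorem \ref{thm:general} rests on two bounds for the depth of an interior extremum. We use the diameter estimate of Brasco, Nitsch and Trombetti \cite[Theorem 3.1]{BNT}: for convex $\Om$, the eigenvalue $\mu_p(\Om)$ is strictly smaller than the first Dirichlet eigenvalue of a disk of diameter $D_\Om$. When $\mu_p(\Om)=p-1$, this reads
\begin{equation}\label{eq:diameter}
D_\Om<2j .
\end{equation}

\begin{lemma}\label{lem:depth}
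Let $\mu_p(\Om)=p-1$, and let $u$ be a first eigenfunction whose maximum modulus is attained at $z\in\Om$. Then $d=\dist(z,\partial\Om)$ satisfies
\begin{equation}\label{eq:depth}
\delta<d<2(j-L)+\frac{\delta^2}{2L}.
\end{equation}
\end{lemma}

\begin{proof}
If $d\le\delta$, Theorem \ref{thm:rigidity} gives $D_\Om\ge4L$. This contradicts \eqref{eq:diameter} and Lemma \ref{lem:disk}, and the lower bound follows.

For the upper bound, normalize $u(z)=1$ and put $R_z=\max_{\cl\Om}|x-z|$. The negative part $u^-$ is not identically zero, and it vanishes on $\Om\cap B(z,L)$ by \eqref{eq:barrier}. In particular, $R_z>L$. We claim that $R_z\ge b(L)$.

Otherwise, choose $s>1$ with $sR_z<b(L)$ and put $\Phi(r)=V_L(sr)$. On $[L,R_z]$ we have
\[
\Phi>0,\qquad\Phi'\ge0,\qquad\bigl(r(\Phi')^{p-1}\bigr)'=-s^p(p-1)\,r\Phi^{p-1}.
\]
Let $f(r)$ be the restriction of $u^-$ to a ray from $z$ that leaves $\Om$ at distance $\varrho>L$. Young's inequality gives the Picone inequality \cite{AH}
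\[
|f'|^p\ge(\Phi')^{p-1}\bigl(f^p\Phi^{1-p}\bigr)' .
\]
Multiply by $r$ and integrate by parts over $[L,\varrho]$. The boundary term at $L$ vanishes, and the one at $\varrho$ is nonnegative. Integrating over all rays, we find
\[
\int_\Om|\nabla u^-|^p\dd x\ge s^p(p-1)\int_\Om(u^-)^p\dd x .
\]
But testing \eqref{eq:weak} with $u^-$ gives equality here with $1$ in place of $s^p$. This contradiction proves the claim.

The chord through $z$ and a farthest point of $\cl\Om$ has length at least $R_z+d$. By \eqref{eq:diameter} and Lemma \ref{lem:annulus}(c),
\[
2j>R_z+d\ge2L-\frac{\delta^2}{2L}+d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\mathcal E$ be the set of exponents $p\in(1,\infty)$ for which \eqref{eq:modulus} fails for some bounded convex planar domain and some first eigenfunction. After a dilation, every such example satisfies \eqref{eq:depth}.

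\smallskip
\emph{Case (i).} Let $p\ge60$. From \eqref{eq:constants} and \eqref{eq:delta} we have
\[
L\ge1,\qquad\frac{p-2}{p(p-1)}\le\delta^2\le\frac1{p-1}.
\]
The test function $1-|x|$ on the unit disk gives $(p-1)j^p\le(p+1)(p+2)/2$. Hence $j^p\le0.535\,p$. The number $y=p^{-1}\log(0.535\,p)$ is at most $0.058$, so $j-1\le e^y-1\le1.03\,y$. Consequently,
\[
\sqrt p\left(2(j-L)+\frac{\delta^2}{2L}\right)
\le2.06\,\frac{\log(0.535\,p)}{\sqrt p}+\frac{\sqrt p}{2(p-1)}.
\]
Both terms on the right decrease for $p\ge60$. At $p=60$ they are less than $0.923$ and $0.066$, respectively. On the other hand, $\sqrt p\,\delta\ge\sqrt{58/59}>0.99$. Thus \eqref{eq:depth} cannot hold, and $p\notin\mathcal E$.

\smallskip
\emph{Case (ii).} Suppose that \eqref{eq:modulus} fails, and normalize $\mu_p(\Om)=p-1$. Then $r_\Om>\delta$ by Lemma \ref{lem:depth}. By \eqref{eq:diameter} and Lemma \ref{lem:disk},
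\[
\frac{D_\Om}{r_\Om}<2+\frac{2L}\delta .
\]
Put $x=\pi/2-\pi/p$. Formula \eqref{eq:constants} gives
\begin{equation}\label{eq:ratio}
\frac{L^2}{\delta^2}=\frac{\pi(p-1)\cot(\pi/p)}{p-2}=\frac{\pi^2(p-1)}{2p}\cdot\frac{\tan x}x,
\end{equation}
with the values at $p=2$ defined by continuity. The Becker--Stark inequality \cite{BS} states that $(\tan x)/x\le\pi^2/(\pi^2-4x^2)$ for $|x|<\pi/2$. It yields $L^2/\delta^2\le\pi^2p/8$. Hence $D_\Om/r_\Om<2+\pi\sqrt{p/2}$, contrary to the hypothesis.

\smallskip
\emph{Case (iii), near $p=2$.} We show that $\mathcal E$ is closed in $(1,\infty)$. This suffices, because $2\notin\mathcal E$ by \cite[Theorem 1.2]{DJY}, which is exactly \eqref{eq:modulus} for $p=2$ on all bounded convex planar domains.

Let $p_n\in\mathcal E$ converge to $p\in(1,\infty)$. Choose corresponding domains $\Om_n$ and first eigenfunctions $u_n$ with
\[
\mu_{p_n}(\Om_n)=p_n-1,\qquad0\in\Om_n,\qquad u_n(0)=\max_{\cl{\Om_n}}|u_n|=1 .
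\]
By \eqref{eq:diameter} and Lemmas \ref{lem:disk} and \ref{lem:depth},
\begin{equation}\label{eq:balls}
B(0,\delta_{p_n})\subset\Om_n\subset B(0,4L_{p_n}).
\end{equation}
Along a subsequence, $\Om_n$ converges in the Hausdorff sense and in measure to a bounded convex domain $\Om\supset B(0,\delta_p)$. By Proposition \ref{prop:gradient}, each $u_n$ extends to a $1$-Lipschitz function on $\R^2$. We may assume that these extensions converge locally uniformly to a function $u$. Then $u(0)=\max_{\cl\Om}|u|=1$ and $\int_\Om|u|^{p-2}u\dd x=0$. Since $|\nabla u_n|\le1$, weak lower semicontinuity gives
\[
\int_\Om|\nabla u|^p\dd x\le\liminf_{n\to\infty}\int_{\Om_n}|\nabla u_n|^{p_n}\dd x=(p-1)\int_\Om|u|^p\dd x .
\]
For every Lipschitz function $w$ on $\R^2$, formula \eqref{eq:rayleigh} implies
\begin{equation}\label{eq:poincare}
\int_{\Om_n}|\nabla w|^{p_n}\dd x\ge\mu_{p_n}(\Om_n)\min_{c\in\R}\int_{\Om_n}|w-c|^{p_n}\dd x .
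\end{equation}
Passing to the limit and using density, we obtain $\mu_p(\Om)\ge p-1$. Therefore $u$ is a first eigenfunction of $\Om$, and its maximum modulus is attained at the interior point $0$. Hence $p\in\mathcal E$.

\smallskip
\emph{Case (iii), near $p=1$.} Suppose that $p_n\in\mathcal E$ and $p_n\to1$. Choose $\Om_n$ and $u_n$ as above, and then shrink them by the factor $L_{p_n}$. By \eqref{eq:constants} and \eqref{eq:ratio},
\[
\mu_{p_n}(\Om_n)=(p_n-1)L_{p_n}^{p_n}\to1,\qquad\delta_{p_n}/L_{p_n}\to1 .
\]
By \eqref{eq:balls}, a subsequence of the rescaled domains converges to a bounded convex domain $\Om\supset B(0,1)$. The bound \eqref{eq:barrier} and the concavity of the $p_n$-cosine give $u_n(x)\ge1-|x|$ on $\Om_n\cap B(0,1)$. Thus the constraint in \eqref{eq:rayleigh} implies
\[
\int_{\Om_n\cap B(0,1)}(1-|x|)^{p_n-1}\dd x\le\int_{\Om_n}(u_n^-)^{p_n-1}\dd x\le|\Om_n\setminus B(0,1)| .
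\]
In the limit we obtain $|\Om|\ge2\pi$.

On the other hand, \eqref{eq:poincare} gives $\int_\Om|\nabla w|\dd x\ge\min_c\int_\Om|w-c|\dd x$ for Lipschitz $w$. By approximation in $BV(\Om)$, every set $E\subset\Om$ with $|E|=|\Om|/2$ has relative perimeter at least $|\Om|/2$. Esposito, Ferone, Kawohl, Nitsch and Trombetti \cite{EFKNT} proved that, in any bounded convex planar domain, the infimum of these relative perimeters is at most $2\sqrt{|\Om|/\pi}$. Hence $|\Om|\le16/\pi<2\pi$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem:threshold}
The rectangular alternative in Theorem \ref{thm:rigidity} occurs for every $p$. Indeed, $C(x_2)$ is an eigenfunction of frequency $1$ on $(0,a)\times(-2L,2L)$, and it equals $1$ along a segment that reaches the boundary. We do not claim that $\delta_p$ is optimal. For $p=2$, the linear argument of \cite{DJY} gives the larger threshold $\pi/\sqrt3$.
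\end{remark}

\begin{remark}\label{rem:open}
The proof of Theorem \ref{thm:general} shows that the exceptional set $\mathcal E$ is a compact subset of $(1,2)\cup(2,60)$. We expect it to be empty, but the two bounds in \eqref{eq:depth} are compatible for moderate $p$. Two further questions are not answered here. The first is the location of the extremum of smaller absolute value on a domain without symmetry, where \eqref{eq:barrier} gives no sharp bound. The second is whether, for $p\ne2$, every first eigenfunction of a centrally symmetric convex planar domain is odd. If so, Theorem \ref{thm:odd} would give \eqref{eq:hot-spots} for all first eigenfunctions of such domains.
\end{remark}

\end{document}
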